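\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\scO}{\mathscr O}
\newcommand{\Lp}{\mathscr L}
\newcommand{\PP}{\mathfrak P}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fa}{\mathfrak a}
\newcommand{\rH}{\mathrm H}
\newcommand{\Sha}{\mathrm{III}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\Fr}{\mathrm{Fr}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\Hom}{Hom}
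\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator*{\avg}{avg}

\begin{document}

\title[The BSD formula for CM abelian varieties in rank one]{A short proof of the $p$-part of the Birch--Swinnerton-Dyer formula for CM abelian varieties in analytic rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E/F$ be an elliptic curve with complex multiplication by the maximal order of an imaginary quadratic field $K$, with $F(E_\tors)/K$ abelian. We give a short proof of Castella's theorem on the $p$-part of the Birch--Swinnerton-Dyer formula for $E/F$ in analytic rank one, and of its analogue for CM abelian varieties over $K$. As in the original proof, the Hecke character whose $L$-function vanishes is taken to be self-dual. The argument computes one value of the Katz $p$-adic $L$-function in two ways. It applies to odd split primes, with no condition on the class number of $K$ or on the conductor away from $p$.
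\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the main results}

This paper gives a new proof of the rank one Birch--Swinnerton-Dyer formulae of Castella \cite[Theorems A and B]{Cas}. Fix an imaginary quadratic field $K\subset\C$. Let $E$ be an elliptic curve over a number field $F$ with $\End_F(E)\simeq\cO_K$ and $F(E_\tors)/K$ abelian, and let $\psi_E$ be its Hecke character. Then
\begin{equation}\label{eq:factor}
L(\psi_E,s)=\prod_\lambda L(\lambda,s),
\end{equation}
where $\lambda$ runs over the $[F:K]$ Hecke characters of $K$ with $\lambda\circ N_{F/K}=\psi_E$. We call $\lambda$ \emph{self-dual} if $\lambda(\bar\fa)=\overline{\lambda(\fa)}$ for all ideals $\fa$.

\begin{thmintro}\label{thm:A}
Suppose that $\ord_{s=1}L(\psi_E,s)=1$, and that the unique $\lambda$ in \eqref{eq:factor} with $L(\lambda,1)=0$ is self-dual. Then
\[
{\rm rank}_\Z E(F)=\ord_{s=1}L(E/F,s)=2
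\]
and $\Sha(E/F)$ is finite. If $p$ is an odd prime split in $K$, the $\wp$-part of the Birch--Swinnerton-Dyer formula (Definition~\ref{def:BSD}) holds for both primes $\wp\mid p$ of $K$. In particular,
\[
\ord_p\biggl(\frac{L^*(E/F,1)}{{\rm Reg}(E)\,\Omega(E)}\biggr)
=\ord_p\biggl(\frac{\#\Sha(E/F)\cdot{\rm Tam}(E/F)}{(\#E(F)_\tors)^2}\biggr).
\]
\end{thmintro}

Most of the work goes into the corresponding statement over $K$.

\begin{thmintro}\label{thm:B}
Let $A/K$ be an abelian variety with $\End_K(A)\simeq\cO_L$, where $L$ is a CM field and $[L:K]=\dim A$. Suppose that its Hecke character $\lambda$ is self-dual and that $\ord_{s=1}L(\lambda,s)=1$. Then ${\rm rank}_\Z A(K)=\ord_{s=1}L(A/K,s)$ and $\Sha(A/K)$ is finite. If $p$ is an odd prime split in $K$ and prime to the conductor of $\lambda$, the $\PP$-part of the Birch--Swinnerton-Dyer formula holds for every prime $\PP\mid p$ of $L$.
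\end{thmintro}

For CM elliptic curves over $\Q$ the formula is due to Rubin \cite{Rub91}, using Perrin-Riou's $p$-adic Gross--Zagier formula, and to Li--Liu--Tian \cite{LLT} at primes of bad reduction. In analytic rank zero the complete formula is a theorem of Burungale--Flach \cite{BF}.

\subsection{About the proofs}

The proof in \cite{Cas} establishes anticyclotomic Main Conjectures for an auxiliary Rankin--Selberg convolution, and uses $\Lambda$-adic Heegner classes to compute the index of a Heegner point. It then has to control the degree of a modular parametrization and a Petersson norm. This is done with congruence numbers, the Hida--Tilouine Main Conjecture and mod $p$ non-vanishing theorems.

We use none of these. Let $\Lp(\bar\lambda)$ be the value at $\bar\lambda$ of the Katz $p$-adic $L$-function, and let $u,u'$ be the logarithms of a generator of $A(K)$ at the two primes of $K$ above $p$. We show that, up to units,
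\[
\frac{uu'}{p^2}\cdot\frac{\Sha\cdot{\rm Tam}}{\text{torsion}}
\;=\;\Lp(\bar\lambda)\;=\;
\frac{uu'}{p^2}\cdot\frac{L'(\lambda,1)}{\text{period}\cdot\text{regulator}} .
\]
The left equality (\S\ref{sec:MC}) is one specialization of the two-variable Main Conjecture of Rubin and Johnson-Leung--Kings. For the right equality (\S\ref{sec:Rubin}) we divide Waldspurger's formula by the Gross--Zagier formula and take a $p$-adic limit. The adjoint $L$-value and the local integrals cancel. The Heegner point enters only through the quotient of its logarithms by its height, and this quotient is insensitive to its index and to the degree of the parametrization. The one remaining constant occurs to a power tending to infinity, so it has to be a unit.

Several ideas are borrowed. The right equality is an exact form of Rubin's formula \cite{Rub92}. Proving such a formula with an auxiliary CM form is the idea of Bertolini--Darmon--Prasanna \cite{BDP12}, on which \cite{Cas} is also based. The $p$-adic limit is a version of their formula \cite{BDP13}, and we follow Liu--Zhang--Zhang \cite{LZZ} in leaving local integrals unevaluated. The link between Taylor coefficients at CM points and Serre--Tate expansions goes back to Katz and Mori (see \cite{Mor,CH}); we include a direct proof. The descent through perfect complexes follows \cite{BF}, and the Selmer group calculation is of the kind made in \cite[\S3]{JSW}. Deducing rank one formulae from an exact comparison of logarithms and heights is in the spirit of Perrin-Riou's conjecture, as in \cite{BSTW}.

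Besides the Main Conjecture and the formulae of Waldspurger and Yuan--Zhang--Zhang, we use the theorem of Gross--Zagier--Kolyvagin, Rohrlich's non-vanishing theorem and the rank zero theorem of \cite{BF}. When $\dim A>1$ we also need the $p$-adic analytic subgroup theorem to see that $uu'\neq0$, as in \cite{BSW}. The same non-vanishing is required in \cite[Remark A.1.2]{Cas}.

\subsection{About the hypotheses}

Self-duality is not printed in the statements of Theorems A and B of \cite{Cas}, but it is assumed in their proof. They are deduced from Theorem C and Lemma 5.1.2 there, both of which require it (in the form $\varepsilon_\lambda=\eta_K$). We read those theorems with this hypothesis, and we prove nothing without it. For other characters no Heegner point is available, and even the assertion about the rank appears to be open.

The hypothesis is automatic in Theorem~\ref{thm:A} if $F\subset\C$ is stable under complex conjugation and $E$ is $F$-isogenous to its conjugate. Indeed, the involution sending $\lambda$ to $\fa\mapsto\overline{\lambda(\bar\fa)}$ then permutes the factors of \eqref{eq:factor} and preserves vanishing at $s=1$.

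The conditions in \cite{Cas} that $p\nmid 3h_K$ and that the different of $K$ divide the conductor exactly are not needed here. Neither is good reduction at $p$ in Theorem~\ref{thm:A}.

\section{Periods, heights and logarithms}\label{sec:setup}

\subsection{Hecke characters}

Let $\hat K^\times$ be the group of finite id\`eles. A Hecke character of type $(a,b)$ is a homomorphism $\varepsilon:\hat K^\times\to\C^\times$ with open kernel such that $\varepsilon(\alpha)=\alpha^a\bar\alpha^b$ on $K^\times$. (The signs are opposite in \cite{Cas}.) At an unramified prime $w$ we write $\varepsilon(w)$ for its value on a uniformizer $\varpi_w$. Put $\varepsilon^\tau(t)=\varepsilon(\bar t)$. We call $\varepsilon$ self-dual if $a+b=1$ and $\varepsilon^\tau=\bar\varepsilon$. Then $L(\bar\varepsilon,s)=L(\varepsilon,s)$, and $\varepsilon/|\varepsilon|$ restricts on $\hat\Q^\times$ to the quadratic character $\eta$ of $K/\Q$. Frobenius elements are arithmetic.

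\subsection{The $\PP$-part of the formula}

Let $B$ be an abelian variety over a totally imaginary field $F$, with N\'eron model $\mathcal B$ and groups of rational components $\Phi_w$. Suppose that the ring of integers $\cO_M$ of a number field acts on $B$, and let it act on the dual $B^\vee$ by functoriality. For $\cO_M$-lattices $N,N'$ in the same free $M_\R$-module, define $[N:N']\subset M_\R$ by $\det N'=[N:N']\det N$. Integration and the N\'eron--Tate pairing give
\[
\Omega_M(B)=\Bigl[\Lie\mathcal B:\textstyle\bigoplus_{w\mid\infty}\rH_1(B(F_w),\Z)\Bigr],\qquad
R_M(B)=\bigl[\Hom(B^\vee(F),\Z):B(F)/\tors\bigr].
\]
Let $L_M^*(B)\in M_\R$ be the leading coefficient at $s=1$ of the $M$-equivariant $L$-function. For $E/F$ and $M=K$ this function is $L(\bar\psi_E,s)$. For $A/K$ and $M=L$ it is $(L(\sigma\bar\lambda,s))_\sigma$, where $\sigma$ runs over the $K$-embeddings $L\to\C$. For a prime $\PP$ of $M$, write $\len$ for the length of an $\cO_M$-module localized at $\PP$.

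\begin{defi}\label{def:BSD}
Suppose that $\Sha(B)$ is finite and that $L^*_M(B)\,\Omega_M(B)^{-1}R_M(B)^{-1}$ is a fractional ideal of $M$. Put
\[
\delta_\PP(B)=\ord_\PP\frac{L^*_M(B)}{\Omega_M(B)R_M(B)}
-\Bigl(\len\Sha(B)+\sum_w\len\Phi_w-\len B(F)_\tors-\len B^\vee(F)_\tors\Bigr).
\]
The \emph{$\PP$-part of the Birch--Swinnerton-Dyer formula} asserts that $\delta_\PP(B)$ is defined and is zero.
\end{defi}

This is the formulation of \cite{BF} with the regulator included; in \cite{Cas} the torsion is absorbed into the regulator. For $M=\Q$ we get the usual $p$-part, and taking norms gives $\delta_p=\sum_{\PP\mid p}f(\PP/p)\,\delta_\PP$.

\begin{lemma}\label{lem:isog}
If $M=K$ and $p=\wp\bar\wp$ splits, then $\delta_\wp$ is invariant under Weil restriction and under $\cO_K$-linear isogenies.
\end{lemma}

\begin{proof}
Weil restriction preserves each term \cite{Mil72}. An $\cO_K$-linear isogeny is the composite of one with kernel prime to $\wp$ and one with kernel prime to $\bar\wp$. An isogeny of the first kind induces isomorphisms at $\wp$ on all the modules involved, so it preserves $\delta_\wp$. One of the second kind likewise preserves $\delta_{\bar\wp}$. It also preserves $\delta_p=\delta_\wp+\delta_{\bar\wp}$, by the theorem of Cassels and Tate \cite[I.7.3]{Mil06}.
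\end{proof}

\subsection{Rank and rationality}

Until the end of \S\ref{subsec:B}, let $A,L,\lambda,p,\PP$ be as in Theorem~\ref{thm:B}. We view $K\subset L\subset\C$, with $K$ acting on $\Lie A$ by scalars. Then $\lambda$ has type $(1,0)$, its values generate $L$, and $\lambda(w)$ lifts the Frobenius endomorphism at each good prime $w$.

Fix an isomorphism $\iota:\C\simeq\C_p$ inducing $\PP$, and put $\iota'(z)=\iota(\bar z)$. Thus $\iota$ induces $v=\PP\cap K$ on $K$, while $\iota'$ induces $\bar v$ and $\bar\PP$. Let $\ord$ be the valuation on $\C_p$ extending $\ord_\PP$, and write $a\sim b$ if $\ord a=\ord b$. We regard a Hecke character $\varepsilon$ as a $p$-adic Galois character by ${\rm Frob}_w\mapsto\iota\varepsilon(w)$.

The following is classical.

\begin{prop}\label{prop:GZK}
Every conjugate of $L(\lambda,s)$ has a simple zero at $s=1$, the $\cO_L$-module $A(K)$ has rank one, $\Sha(A)$ is finite, and $\delta_\PP(A)$ is defined.
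\end{prop}

\begin{proof}
By self-duality, the theta series $f$ of $\lambda$ is a newform of weight two on some $\Gamma_0(N)$, and its Hecke field is the maximal real subfield $L^+$ of $L$. Let $A^+/\Q$ be its abelian variety. Then $A$ is isogenous to $A^+_K$, and $\Res_{K/\Q}A$ to $A^+\times A^+$. By a theorem of Waldspurger (see \cite[V.1]{GZ}) there is an imaginary quadratic field $K'$, with character $\eta'$, in which all primes dividing $2N$ split and for which $L(f\otimes\eta',1)\ne0$. By \cite[I.6.3]{GZ} the Heegner point for $K'$ is a non-zero element of $A^+(\Q)\otimes\Q$. Kolyvagin's method \cite{KL,Nek} gives the assertions on the rank and on $\Sha$.

Now let $f^\sigma$ run over the conjugates of $f$, with real and imaginary periods $\Omega^\pm_\sigma$. The Gross--Zagier formula says that $\sqrt{D_{K'}}\,L'(f^\sigma,1)L(f^\sigma\otimes\eta',1)$ is a fixed rational multiple of $\pi^2\langle f^\sigma,f^\sigma\rangle h_\sigma$, where $h_\sigma>0$ is the height of the $\sigma$-component of the Heegner point. By \cite[Theorem 1]{Shi}, the numbers $i\sqrt{D_{K'}}\,L(f^\sigma\otimes\eta',1)/\Omega^-_\sigma$ are the conjugates of one non-zero element of $L^+$, and so are the numbers $i\pi^2\langle f^\sigma,f^\sigma\rangle/\Omega_\sigma^+\Omega_\sigma^-$. The same therefore holds for $L'(f^\sigma,1)/\Omega^+_\sigma h_\sigma$. Up to $L^\times$, the vectors $(\Omega_\sigma^+)_\sigma$ and $(h_\sigma)_\sigma$ are the period and the regulator of $A$.
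\end{proof}

\subsection{Logarithms divided by heights}\label{subsec:rho}

Let $B$ be a polarized abelian variety over $\bar\Q\subset\C$. The N\'eron--Tate height defines a Hermitian norm on $B(\bar\Q)\otimes\C$. The Riemann form defines one on $\Lie B_\C$, and hence on its dual $\rH^0(B_\C,\Omega^1)$; for a Jacobian, $\|\omega\|^2=\frac i2\int\omega\wedge\bar\omega$. For $f\in\Hom(B,B')\otimes\C$, the conjugate-linear Rosati transpose $f^\dagger$ is the adjoint of $f$ for all these norms.

For $y\in B(\bar\Q)\otimes\C$, let $\log^\iota_\omega(y)\in\C_p$ be the $p$-adic logarithm obtained by applying $\iota$ to $B$, to $\omega$, and to both the points and the coefficients of $y$. Then $\log^\iota_\omega(fy)=\log^\iota_{f^*\omega}(y)$. For non-zero $y$ and $\omega$ put
\[
\rho(y,\omega)=\frac{\log_\omega^\iota(y)\,\log_\omega^{\iota'}(y)}{\iota\bigl(\|y\|^2\|\omega\|^2\bigr)} .
\]
This depends only on the lines $\C y$ and $\C\omega$.

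Let $\mathcal A$ be the N\'eron model of $A$. Choose $\gamma$, $\partial$ and $P$ generating the $\cO_L$-modules $\rH_1(A(\C),\Z)$, $\Lie\mathcal A$ and $A(K)/\tors$ locally at $p$. Let $e_A\in L\otimes\C$ be the idempotent of the inclusion $L\subset\C$. Define the differential $\omega_A$ by $\omega_A(x\partial)=x$ for $x\in L$, and put
\[
\Omega_A=\int_\gamma\omega_A,\qquad u=\log^\iota_{\omega_A}(P),\qquad u'=\log^{\iota'}_{\omega_A}(P).
\]
Thus $\Omega_A$ is the $e_A$-component of a generator of $\Omega_L(A)$ at $p$. Let $R_A$ be the $e_A$-component of a generator of $R_L(A)$ at $p$. The first term of $\delta_\PP(A)$ is then $\ord\iota(L'(\lambda,1)/\Omega_AR_A)$.

\begin{lemma}\label{lem:rho}
There is a polarization $\theta$ of $A$ of degree prime to $p$, and for it
\[
\rho(e_AP,\omega_A)\sim uu'/\iota(R_A\Omega_A\bar\Omega_A).
\]
\end{lemma}

\begin{proof}
The Riemann form of a polarization $\theta$ over $K$ is $(x\gamma,x'\gamma)\mapsto{\rm Tr}(\zeta x\bar x')$ with $\bar\zeta=-\zeta$. Let $\mathfrak D$ be the different of $L$. The ideal $\zeta\mathfrak D$ is stable under conjugation, and the primes above $p$ split in $L/L^+$. After scaling $\theta$ by a totally positive element of $L^+$, we may therefore assume that $\zeta\mathfrak D$, and so $\deg\theta$, is prime to $p$.

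The height pairing of $xP$ with $\theta P$ is ${\rm Tr}(xr)$ for some $r\in L_\R$, whose $e_A$-component is $\|e_AP\|^2$ up to a power of $2$. Since $\Hom(\cO_L,\Z)=\mathfrak D^{-1}$, we may take $R_A=\zeta^{-1}\|e_AP\|^2$. Finally, $\|\omega_A\|^2=\Omega_A\bar\Omega_A/2|\zeta|$.
\end{proof}

Let $\scO=\cO_{L,\PP}$, and let a subscript $\PP$ denote $\PP$-adic completion. Put
\[
n=\len\bigl(A(K_v)_\PP/\scO P\bigr),\qquad n'=\len\bigl(A^\vee(K_{\bar v})_\PP/\scO\,\theta P\bigr).
\]

\begin{lemma}\label{lem:log}
The $\scO$-modules $A(K_v)_\PP$ and $A^\vee(K_{\bar v})_\PP$ have rank one, and $A^\vee(K_v)_\PP$ is finite. Moreover $uu'\neq0$, $n=\ord(u/p)$ and $n'=\ord(u'/p)$.
\end{lemma}

\begin{proof}
Since $K_v=\Q_p$ and $p>2$, the formal group gives an exact sequence
\begin{equation}\label{eq:formal}
0\to p\Lie\mathcal A\otimes_{\cO_K}\cO_{K,v}\to A(K_v)\to\mathcal A(\mathbb F_v)\to0 .
\end{equation}
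The first term has $\PP$-part $p\scO\partial$ and no $\bar\PP$-part. The last term is killed by $1-\lambda(v)$, which is prime to $\PP$. Hence $\log^\iota_{\omega_A}$ identifies $A(K_v)_\PP$ with $p\scO$. The same holds for $\iota',\bar v,\bar\PP$, and $\theta$ identifies $A(K_w)_{\bar\PP}$ with $A^\vee(K_w)_\PP$ for every $w$.

It remains to show that $uu'\ne0$. The $p$-adic analytic subgroup theorem \cite{FP} states that if the logarithm of an algebraic point lies in the $\C_p$-span of a $\bar\Q$-subspace $V$ of the Lie algebra, then the point lies in an algebraic subgroup whose Lie algebra is contained in $V$. As $A$ is $K$-simple, the multiples of $P$ are Zariski dense. Taking $V=\ker\omega_A$ gives $u\ne0$ and $u'\neq0$.
\end{proof}

Choose an elliptic curve $E_0$ over $\bar\Z_{(p)}$ with CM by $\cO_K$ and with a generating differential whose period lattice is $\Omega\cO_K$. This determines $\Omega\in\C^\times$ up to $\bar\Z_{(p)}^\times$.

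\begin{lemma}\label{lem:period}
We have $\iota(\Omega/\bar\Omega_A)\sim1$.
\end{lemma}

\begin{proof}
The abelian scheme $\rH_1(A(\C),\Z)\otimes_{\cO_K}E_0$ has complex fibre $A_\C$. Since $A$ has good reduction above $p$, it is the base change of $\mathcal A$. Its Lie algebra is thus generated both by $\partial$ and by $\Omega^{-1}\gamma$, whence $\Omega_A/\Omega\in\bar\Z_{(p)}^\times$. Conjugating $E_0$ shows that $\bar\Omega/\Omega\in\bar\Z_{(p)}^\times$ as well.
\end{proof}

\section{The Katz $p$-adic $L$-function and the Main Conjecture}\label{sec:MC}

In this section we express $\Lp(\bar\lambda)$ in terms of the arithmetic of $A$.

\subsection{Interpolation}

For an ideal $\ff$ prime to $p$, let $m_\ff$ be the Katz measure on $G_\ff=\Gal(K(\ff p^\infty)/K)$ attached to $v$. It is denoted $\mu(\ff\bar v^\infty)$ in \cite{dS}, and takes values in $W=W(\bar{\mathbb F}_p)$. If $\ff$ is the prime-to-$p$ conductor of $\varepsilon$, put $\Lp(\varepsilon)=\int\varepsilon\,dm_\ff$.

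\begin{thm}[Katz; {\cite[II.4.14]{dS}}]\label{thm:Katz}
If $\varepsilon$ is self-dual of type $(j+1,-j)$ with $j\ge0$, then
\[
\Lp(\varepsilon)\sim\mathcal E(\varepsilon)\cdot\iota\bigl(j!\,\pi^j\,\Omega^{-2j-1}L(\varepsilon,1)\bigr).
\]
Here $\mathcal E(\varepsilon)=(1-\iota\varepsilon(v)/p)^2$ if $\varepsilon$ is unramified at $v$; this is a unit when $j\ge1$. If $v$ divides the conductor exactly once, then $\mathcal E(\varepsilon)=p^j\mathfrak g$, where $\mathfrak g$ is the Gauss sum of a non-trivial character of $\mathbb F_p^\times$ depending only on $\varepsilon|_{\cO_{K,v}^\times}$.
\end{thm}

\subsection{The Main Conjecture}

Let $\ff$ be the prime-to-$p$ conductor of $\lambda$, and let $S$ be the set of primes dividing $\ff p$. Let $\Gamma$ be the Galois group of the $\Z_p^2$-extension of $K$, and put $\Lambda=\scO[\![\Gamma]\!]$. Let $\scO^{\rm ur}$ be the completed maximal unramified extension of $\scO$, and put $\Lambda^{\rm ur}=\scO^{\rm ur}[\![\Gamma]\!]$.

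Map $\Z_p[\![G_\ff]\!]$ to $\Lambda$ by $g\mapsto\bar\lambda(g)\,g|_\Gamma$. Let $\mathbf T$ be the base change of $\Z_p[\![G_\ff]\!](1)$, where Galois acts on the group ring by the inverse of the tautological character. Let $\mathbf L\in\Lambda^{\rm ur}$ be the image of $m_\ff$. Under the augmentation, $\mathbf T$ specializes to $T=T_\PP A$ and $\mathbf L$ to $\Lp(\bar\lambda)$.

For $\fa$ prime to $6\ff p$, let $z_\fa$ be the norm-compatible system of elliptic units in $K(\ff p^\infty)$ of \cite[\S3.2]{JLK}; its twelfth power is, up to inversion, the one used in \cite{dS}. One has $(N\mathfrak b-\sigma_{\mathfrak b})z_\fa=(N\fa-\sigma_\fa)z_{\mathfrak b}$. We use two facts.

\begin{enumerate}
\item[(a)] (Main Conjecture, \cite[Theorem 5.2]{JLK}.) The group $\rH^0(\cO_K[1/p],\mathbf T)$ vanishes. The $\Lambda$-modules $\rH^1(\cO_K[1/p],\mathbf T)/\sum_\fa\Lambda z_\fa$ and $\rH^2(\cO_K[1/p],\mathbf T)$ are torsion and have the same characteristic ideal. (The theorem is stated for an arbitrary character of finite order. It applies because $\bar\lambda$ differs from such a character by a character of $\Gamma$.)
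\item[(b)] (Coleman map, \cite[I.3.7--3.8, II.4.12, III.1.3]{dS}, in the limit over the conductors $\ff\bar v^m$.) Let $\mathcal U$ be the inverse limit of the principal semi-local units above $v$ in $K(\ff p^\infty)$. There is an injective $W[\![G_\ff]\!]$-linear map $\mathcal U\hat\otimes W\to W[\![G_\ff]\!]$ with cokernel finitely generated over $W$. It sends $z_\fa$ to a unit multiple of $(N\fa-\sigma_\fa)m_\ff$.
\end{enumerate}

Consider the perfect complex
\[
\mathbf C={\rm Cone}\bigl(R\Gamma(\cO_{K,S},\mathbf T)\to R\Gamma(K_v,\mathbf T)\bigr)[-1].
\]

\begin{lemma}\label{lem:MC}
If $\mathbf C$ has torsion cohomology, then $\prod_i{\rm char}(\rH^i\mathbf C)^{(-1)^i}=(\mathbf L)$ in $\Lambda^{\rm ur}$.
\end{lemma}

\begin{proof}
Extend scalars to $\Lambda^{\rm ur}$ and localize at a prime of height one. This kills all modules that are finitely generated over $\scO^{\rm ur}$. In particular some $N\fa-\sigma_\fa$ becomes a unit, and then $z_\fa$ generates the elliptic units.

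For $w\mid\ff$, the group $\rH^1(I_w,\mathbf T)$ is the quotient of $\Lambda$ by a non-zero ideal of $\scO$. As $w$ does not split completely in the $\Z_p^2$-extension, ${\rm Frob}_w-1$ is bijective on it after localization. So (a) holds with $\cO_{K,S}$ in place of $\cO_K[1/p]$.

Only finitely many primes of $K(\ff p^\infty)$ lie above $v$. By Kummer theory and Shapiro's lemma, $R\Gamma(K_v,\mathbf T)$ is the derived base change of a complex which agrees with $\mathcal U[-1]$ up to finitely generated $\Z_p$-modules. The Tor groups of these modules, and of the cokernel in (b), vanish after localization. Hence $R\Gamma(K_v,\mathbf T)$ becomes a free module of rank one in degree one, in which $z_\fa$ is $\mathbf L$ times a generator. Now divide both groups $\rH^1$ by $z_\fa$ in the long exact sequence of $\mathbf C$, and apply (a).
\end{proof}

\subsection{Specialization}

\begin{prop}\label{prop:alg}
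We have $\Lp(\bar\lambda)\neq0$, and
\[
\ord\Lp(\bar\lambda)=n+n'+\len\Sha(A)+\sum_{w\nmid p}\len\Phi_w-\len A(K)_\tors-\len A^\vee(K)_\tors .
\]
\end{prop}

\begin{proof}
Write ${}^*$ for the Pontryagin dual. Local duality identifies $\rH^1(K_w,T)/A(K_w)_\PP$ with $\Hom(A^\vee(K_w)_\PP,\Z_p)$, which vanishes unless $w=\bar v$. As $\Sha(A)$ is finite, the Cassels--Poitou--Tate sequence reads
\begin{multline*}
0\to A(K)_\PP\to\rH^1(\cO_{K,S},T)\to\Hom(A^\vee(K_{\bar v})_\PP,\Z_p)\xrightarrow{\ h\ }{\rm Sel}(K,A^\vee[\PP^\infty])^*\\
\to\rH^2(\cO_{K,S},T)\to\bigoplus_{w\in S}\rH^2(K_w,T)\to A^\vee(K)[\PP^\infty]^*\to0 .
\end{multline*}
The target of $h$ is an extension of $\Hom(A^\vee(K)_\PP,\Z_p)$ by $\Sha(A)[\PP^\infty]$, and $h$ lifts the restriction map. Also $\rH^2(K_{\bar v},T)$ is dual to the torsion of $A^\vee(K_{\bar v})_\PP$. Since $n'<\infty$, it follows that $h$ is injective with cokernel of length $\len\Sha(A)+n'-\len\rH^2(K_{\bar v},T)$.

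If $w\mid\ff$, then $T^{I_w}=0$. So $\rH^1(K_w,T)$ and $\rH^2(K_w,T)$ are the kernel and cokernel of ${\rm Frob}_w-1$ on the finite module $\rH^1(I_w,T)$, and have the same length. The reduction at $w$ is purely additive, so $\rH^1(K_w,T)=A(K_w)_\PP=(\Phi_w)_\PP$. Therefore
\[
\len\rH^2(\cO_{K,S},T)-\len\rH^2(K_v,T)=n'+\len\Sha(A)+\sum_{w\nmid p}\len\Phi_w-\len A^\vee(K)_\tors .
\]
In degree one, localization at $v$ is the map $A(K)_\PP\to A(K_v)_\PP$. The length of its cokernel minus that of its kernel is $n-\len A(K)_\tors$.

Thus $\mathbf C\otimes^{\mathbb L}_\Lambda\scO$ has finite cohomology, and the alternating sum of the lengths is the right side of the stated formula. In particular $\mathbf C$ is acyclic at the augmentation ideal, so Lemma~\ref{lem:MC} applies. The divisor of a perfect complex commutes with any base change under which the complex stays generically acyclic \cite[Theorem 3]{KM}. The alternating sum is therefore $\ord\Lp(\bar\lambda)$.
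\end{proof}

\section{An exact form of Rubin's formula}\label{sec:Rubin}

In this section we compute $\Lp(\bar\lambda)$ in terms of $L'(\lambda,1)$.

\subsection{Statement, and the auxiliary form}

\begin{thm}\label{thm:Rubin}
We have $\Lp(\bar\lambda)\sim p^{-2}\,\iota\bigl(\Omega\,L'(\lambda,1)\bigr)\,\rho(e_AP,\omega_A)$.
\end{thm}

Fix a split prime $\mathfrak q\nmid6p$ of $K$. As $\cO_K^\times$ injects into $(\cO_K/\mathfrak q)^\times$, there are Hecke characters $\psi$ of type $(1,0)$ unramified outside $\mathfrak q$. Given one, put
\[
\chi=\lambda/\psi,\qquad\mu=\bar\lambda\,\psi/\psi^\tau,\qquad\xi=\lambda/\bar\lambda .
\]
Then $\chi$ has finite order, $\mu$ is self-dual of type $(1,0)$, and $\psi^\tau\chi=\bar\mu$. Let $\Pi$ be the cuspidal representation of ${\rm GL}_2(\mathbb A_\Q)$ induced from $\bar\psi/|\psi|$. It has weight two, and its central character is the restriction of $\chi$. The Rankin--Selberg $L$-function of $\Pi$ and $\chi^{-1}\xi^k$, without archimedean factors and centred at $s=1$, is
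\[
L_k(s)=L(\bar\lambda\xi^k,s)\,L(\mu\xi^k,s).
\]
Every finite component $\Pi_\ell$ is a principal series, because $\psi$ is unramified at the non-split primes. By the theorem of Tunnell and Saito \cite[Theorem 1.3]{YZZ}, each $\Pi_\ell\otimes\chi_\ell^{-1}$ has a non-zero $K_\ell^\times$-invariant functional, and $L_0(s)$ has sign $-1$. Hence $L(\mu,s)$ has sign $+1$.

\begin{lemma}
One can choose $\psi$ so that $L(\mu,1)\neq0$.
\end{lemma}

\begin{proof}
Multiplying $\psi$ by a finite order character $\nu$ of $\mathfrak q$-power conductor multiplies $\mu$ by $\nu/\nu^\tau$. This gives infinitely many anticyclotomic twists of $\mu$, all of sign $+1$. Among the finite order anticyclotomic twists of a self-dual character of type $(1,0)$ that have sign $+1$ and are unramified outside a fixed finite set, only finitely many have vanishing central value (\cite{Roh}; see \cite[Theorem 1]{Jia} for arbitrary class number).
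\end{proof}

Fix such a $\psi$, so that $L_0'(1)=L'(\lambda,1)L(\mu,1)\ne0$. From now on \emph{$k$ runs through the factorials of large integers}, and limits are taken along this sequence. Then $\xi^k$ is unramified, and is trivial on $K_\ell^\times$ for all non-split $\ell$. As a $p$-adic Galois character it tends uniformly to $1$. Likewise $\iota\xi(t)^k\to1$ and $\iota'\xi(t)^k\to1$ whenever $t\in\hat K^\times$ has $t_p=1$.

\subsection{CM points}

Identify ${\rm GL}_2(\hat\Q)$ with the group of $\hat\Q$-linear automorphisms of $\hat K$, so that it contains $\hat K^\times$. For a small open compact subgroup $U$, let $X_U/\Q$ be the compactified modular curve classifying elliptic curves up to isogeny, with a $U$-orbit of isomorphisms from $\hat K$ to the adelic Tate module. The group acts on the tower on the right, by composition. The finite part of $\Pi$ occurs once in $\varinjlim_U\rH^0(X_{U,\C},\Omega^1)$.

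For $z\in\C$ with $|z|<1$ put $j_z(x)=x+z\bar x$. Let $[z,g]$ be the curve $\C/j_z(\cO_K)$ with level structure $j_z\circ g$. This uniformizes each component by the unit disc, and
\begin{equation}\label{eq:rot}
[z,\alpha g]=[(\bar\alpha/\alpha)z,\,g]\qquad(\alpha\in K^\times).
\end{equation}
The points $x_t=[0,t]$ with $t\in\hat K^\times$ are CM points. By the theory of complex multiplication, ${\rm Frob}_w$ sends $x_t$ to $x_{t/\varpi_w}$ for almost all $w$.

For a pure tensor $\omega=\otimes\omega_\ell$ in the finite part of $\Pi$, let $\beta(k)=\prod_{\ell<\infty}\beta_\ell(k)$, where
\[
\beta_\ell(k)=\frac{L(1,\eta_\ell)L(1,\Pi_\ell,{\rm ad})}{\zeta_\ell(2)L(\frac12,\Pi_\ell,\chi_\ell^{-1}\xi_\ell^k)}
\int_{K_\ell^\times/\Q_\ell^\times}\frac{(t\omega_\ell,\omega_\ell)}{(\omega_\ell,\omega_\ell)}\,\chi^{-1}\xi^k(t)\,dt ;
\]
here we also allow $k=0$. Because the invariant functionals exist, we can fix $\omega$ with $\beta(0)\ne0$. We take $\omega_p$ fixed by the stabilizer $U_p$ of the lattice $\cO_K\otimes\Z_p$. Choose $U=U^pU_p$ fixing $\omega$, with $U^p$ a small principal congruence subgroup and with $\chi$ trivial on $U\cap\hat K^\times$. Put $X=X_U$, and let $J$ be its Jacobian.

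\begin{lemma}\label{lem:beta}
We have $\iota\beta(k)\to\iota\beta(0)$.
\end{lemma}

\begin{proof}
The factor $\beta_\ell(k)$ is independent of $k$ if $\ell$ is non-split, and also if all the data are unramified at $\ell$. The latter covers $p$ and almost all other primes. At each remaining prime $\ell=w\bar w$, the Kirillov model writes the integral as a product of two zeta integrals. Hence $\beta_\ell(k)$ is a fixed Laurent polynomial in $\xi(\varpi_w)^k$.
\end{proof}

Expand the pull-back of $\omega$ under $z\mapsto[z,g]$ as
\[
\sum_{m\ge1}a_m(g)\,\frac{z^{m-1}dz}{(m-1)!}.
\]
By \eqref{eq:rot}, $\xi^k(t)a_k(t)$ is a function on the finite group $K^\times\backslash\hat K^\times/(U\cap\hat K^\times)$. We write $\avg_t$ for the average over this group, and use representatives with $t_p=1$.

For $x\in X$, let $[x]\in J\otimes\Q$ be the class of $x$ minus a cusp on the same component. By Manin--Drinfeld this does not depend on the cusp, so it is compatible with the Hecke and Galois actions. By multiplicity one, the Hecke algebra contains an idempotent $e=e^\dagger\in\End_\Q(J)\otimes\C$ which acts on differentials as the orthogonal projection onto $\C\omega$. Define the Heegner point and the toric periods by
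\[
y=e\cdot\avg_t\chi^{-1}(t)[x_t],\qquad I_k=\avg_t\chi^{-1}\xi^k(t)\,a_k(t).
\]

\subsection{Waldspurger's formula divided by the Gross--Zagier formula}

\begin{prop}\label{prop:ratio}
We have $y\neq0$, and up to a power of $2$,
\[
|I_k|^2=\frac{\beta(k)}{\beta(0)}\cdot\frac{k!\,(k-1)!\,L_k(1)}{\pi}\cdot\frac{\|y\|^2\|\omega\|^2}{L_0'(1)} .
\]
\end{prop}

\begin{proof}
Let $\vol(X)$ be the hyperbolic area of $X$ divided by $2\pi$. The function $a_m$ is the restriction to ${\rm GL}_2(\hat\Q)$ of an automorphic form $\phi_m\in\Pi$ of weight $2m$, obtained from $\phi_1$ by $m-1$ applications of the raising operator. In the discrete series of weight two, $\|\phi_{m+1}\|^2=m(m+1)\|\phi_m\|^2$. For the Tamagawa measure, which has total mass $2$, this gives
\[
\|\phi_k\|^2=k!\,(k-1)!\,\|\phi_1\|^2=k!\,(k-1)!\,\frac{4\|\omega\|^2}{\pi\vol(X)} .
\]
Waldspurger's formula (\cite{Wal}, in the form \cite[Theorem 1.4]{YZZ}) and the Gross--Zagier formula of Yuan--Zhang--Zhang \cite[Theorem 1.2]{YZZ} state that, up to powers of $2$,
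\begin{equation}\label{eq:two}
\frac{|I_k|^2}{\|\phi_k\|^2}=\kappa\,\beta(k)\,L_k(1),\qquad\vol(X)\,\|y\|^2=\kappa\,\beta(0)\,L_0'(1),
\end{equation}
with one and the same constant $\kappa\ne0$. Indeed, the global constant in both theorems is $\zeta(2)/L(1,\eta)^2L(1,\Pi,{\rm ad})$. In both, the archimedean integral is the volume of $\C^\times/\R^\times$, and the archimedean Rankin--Selberg factor cancels against the normalization of that integral.

To put the second theorem in the form \eqref{eq:two}, take for its first vector the parametrization $f_1$, with complex coefficients, that corresponds to $\omega$. For the second vector $f_2$ take the conjugate of $f_1$ followed by a polarization. Then $f_1^\dagger f_1=d\,e$ for some $d>0$, the height in that theorem is $d\|y\|^2$, and $(f_1,f_2)=d/\vol(X)$.

The proposition follows on dividing the two formulae in \eqref{eq:two}.
\end{proof}

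\begin{lemma}\label{lem:transfer}
We have $\rho(y,\omega)=\rho(e_AP,\omega_A)$.
\end{lemma}

\begin{proof}
Let $T_\ell$ and $S_\ell$ be the Hecke operators of ${\rm diag}(\ell,1)$ and ${\rm diag}(\ell,\ell)$. At a good split prime $\ell=w\bar w$ they act on $\omega$ with
\begin{equation}\label{eq:hecke}
1-T_\ell Y+\ell S_\ell Y^2=(1-\bar\psi(w)Y)(1-\bar\psi(\bar w)Y).
\end{equation}
The Eichler--Shimura relation on $J$ is $T_\ell=\ell\,{\rm Frob}_\ell^{-1}+S_\ell\,{\rm Frob}_\ell$. Since $\ell/\bar\psi(w)=\psi(w)$, the group $G_K$ acts on the $e$-part of the Tate module by $\psi\oplus\psi^\tau$. It acts on $y$ by $\chi^{-1}$.

Let $H/K$ be a finite abelian extension over which the $x_t$ and $\chi$ are defined, and put $J'=\Res_{H/K}J_H$. Let $e'\in\End_K(J')\otimes\C$ be the product of $e$ and the projector on the $\chi^{-1}$-eigenspace of $\Gal(H/K)$. Then $y\in e'(J'(K)\otimes\C)$, and the $e'$-part of the Tate module of $J'$ is $\psi\chi\oplus\psi^\tau\chi=\lambda\oplus\bar\mu$. By Faltings' isogeny theorem, $e'$ is the sum of a map factoring through $e_A$ on $A$ and a map factoring through a CM abelian variety $A_\mu/K$ with character $\mu$. The group $A_\mu(K)$ is finite because $L(\mu,1)\ne0$ (Coates--Wiles, Rubin; see \cite[Theorem 1.2]{BF}). As $e_A(A(K)\otimes\C)$ is a line, we obtain
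\[
y=f(e_AP)\qquad\text{with }f=efe_A\in\Hom_{\bar\Q}(A,J)\otimes\C .
\]
Since $e_A\rH_1(A,\C)$ is a line, $f^\dagger f=d\,e_A$ for some $d>0$. So $\|y\|^2=d\|e_AP\|^2$, and $f^*$ has operator norm $\sqrt d$ on differentials. As $f^*$ factors through the projection onto $\C\omega$, we get $\|f^*\omega\|^2=d\|\omega\|^2$. Hence $\rho(y,\omega)=\rho(e_AP,f^*\omega)$, and $f^*\omega$ is a non-zero multiple of $\omega_A$.
\end{proof}

\subsection{The $p$-adic limit}

View $X$ over $\C_p$ through $\iota$. It has good reduction, and the $x_t$ are ordinary. Put $\Psi(x)=\log_{\iota\omega}[x]$. This function is analytic on residue discs, satisfies $d\Psi=\iota\omega$, and has the same Hecke eigenvalues as $\iota\omega$. Let $\Fr$ be the map on the ordinary locus which divides by the canonical subgroup.

\begin{lemma}\label{lem:ST}
There is $c\in\C_p^\times$ such that, for all $t\in\hat K^\times$ with $t_p=1$,
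\[
c^k\,\iota a_k(t)\longrightarrow\Psi^\flat(x_t),\qquad\text{where }\ 
\Psi^\flat=\Bigl(1-\frac{\iota\bar\psi(v)}p\Fr^*\Bigr)\Bigl(1-\frac{\iota\bar\psi(\bar v)}p\Fr^*\Bigr)\Psi .
\]
\end{lemma}

\begin{proof}
The constant will not depend on $\omega$ or $U^p$, so on replacing $\omega$ by $t^*\omega$ we may assume $t=1$. Let $q$ be the Serre--Tate coordinate \cite{Kat} on the residue disc of $x_1$, divided by its value at $x_1$.

Choose $\alpha\in K^\times$ with $\alpha_p\in U_p$ and with $\bar\alpha/\alpha$ not a root of unity. Translation by the prime-to-$p$ part of $\alpha$ is an automorphism of the prime-to-$p$ tower fixing $x_1$. This tower is \'etale away from the cusps, so the translation acts on the formal neighbourhood of $x_1$ and on its residue disc. By \eqref{eq:rot} it multiplies the formal coordinate $z$ by $\iota(\bar\alpha/\alpha)$. By functoriality of Serre--Tate coordinates it raises $q$ to a power in $\Z_p^\times$, so it multiplies $\log q$ by a constant. A formal automorphism whose multiplier is not a root of unity has only one linearizing coordinate up to scalars. Hence $z=c\log q$ for some $c\in\C_p^\times$.

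Write $\iota\omega=h(q)\,dq/q$. As a multiple of $\iota\omega$ is integral, $h$ is a bounded power series in $q-1$. So $h(q)=\int_{\Z_p}q^s\,dm(s)$ for a bounded measure $m$, and
\[
c^k\,\iota a_k(1)=\Bigl(q\frac d{dq}\Bigr)^{k-1}h\Big|_{q=1}=\int_{\Z_p}s^{k-1}dm\longrightarrow\int_{\Z_p^\times}s^{-1}dm .
\]
The functions $\int_{\Z_p^\times}s^{-1}q^s\,dm$ and $\Psi(q)-p^{-1}\sum_{\zeta^p=1}\Psi(\zeta q)$ have the same derivative, and each sums to zero over $\mu_p$-orbits. They are therefore equal, and the limit is the value of the second at $q=1$.

In Serre--Tate coordinates $\Fr$ is the $p$-th power map. So the $p$ points $q=\zeta$ are the preimages of $\Fr\,x_1$ under $\Fr$. The divisor $T_p(\Fr\,x_1)$ consists of these points and of $S_p(\Fr^2x_1)$. Thus
\[
\sum_{\zeta^p=1}\Psi(\zeta)=(T_p\Psi)(\Fr\,x_1)-(S_p\Psi)(\Fr^2x_1),
\]
and \eqref{eq:hecke} finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Rubin}}\label{subsec:end}

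The canonical subgroup of $x_t$ is its $v$-torsion, so $\Fr\,x_t=x_{t/\varpi_v}$. Averaging Lemma~\ref{lem:ST} against $\chi^{-1}\xi^k$ gives
\begin{equation}\label{eq:limit}
c^k\,\iota(I_k)\longrightarrow\iota(\mathcal E_0)\log^\iota_\omega(y),\qquad
\mathcal E_0=\Bigl(1-\frac{\bar\lambda(v)}p\Bigr)\Bigl(1-\frac{\mu(v)}p\Bigr)\neq0 .
\end{equation}
The same holds for $\iota'$, with another constant $c'$ and with $\bar v$ in place of $v$. By self-duality the Euler factor is again $\iota(\mathcal E_0)$. Multiplying the two limits,
\[
(cc')^k\,\iota\bigl(|I_k|^2\bigr)\longrightarrow\iota(\mathcal E_0)^2\log^\iota_\omega(y)\log^{\iota'}_\omega(y).
\]
The characters $\bar\lambda\xi^k$ and $\mu\xi^k$ fall under Theorem~\ref{thm:Katz} with $j=k-1$ and $j=k$, so
\begin{equation}\label{eq:katz2}
\Lp(\bar\lambda\xi^k)\,\Lp(\mu\xi^k)\sim\iota\Bigl(\frac{\pi^2}{\Omega^4}\Bigr)^k\cdot\iota\Bigl(\frac{k!\,(k-1)!\,L_k(1)}\pi\Bigr).
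\end{equation}
Put $b=cc'\,\iota(\Omega^4/\pi^2)$. Proposition~\ref{prop:ratio} and Lemma~\ref{lem:beta} now give
\[
|b|_p^k\cdot\bigl|\Lp(\bar\lambda\xi^k)\Lp(\mu\xi^k)\bigr|_p\longrightarrow\bigl|\iota(\mathcal E_0^2\,L_0'(1))\,\rho(y,\omega)\bigr|_p .
\]
The right side is non-zero by Lemmas~\ref{lem:transfer} and~\ref{lem:log}. By continuity, $\Lp(\bar\lambda\xi^k)\Lp(\mu\xi^k)$ tends to $\Lp(\bar\lambda)\Lp(\mu)$, which is non-zero by Proposition~\ref{prop:alg} and the choice of $\psi$. Since $k\to\infty$, this forces $|b|_p=1$. Therefore
\[
\Lp(\bar\lambda)\,\Lp(\mu)\sim\iota\bigl(\mathcal E_0^2\,L'(\lambda,1)L(\mu,1)\bigr)\,\rho(e_AP,\omega_A).
\]
Divide by $\Lp(\mu)\sim\iota\bigl((1-\mu(v)/p)^2L(\mu,1)/\Omega\bigr)$. As $\iota\bar\lambda(v)$ is a unit, $1-\iota\bar\lambda(v)/p\sim p^{-1}$, and the theorem follows. \qed

\section{The $p$-part of the Birch--Swinnerton-Dyer formula}

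\subsection{Proof of Theorem~\ref{thm:B}}\label{subsec:B}

The assertions on the rank and on $\Sha$ are contained in Proposition~\ref{prop:GZK}. By Theorem~\ref{thm:Rubin} and Lemmas~\ref{lem:rho} and~\ref{lem:period},
\[
\Lp(\bar\lambda)\sim\frac{uu'}{p^2}\cdot\iota\Bigl(\frac{L'(\lambda,1)}{\Omega_AR_A}\Bigr).
\]
By Lemma~\ref{lem:log} the first factor has valuation $n+n'$. Comparison with Proposition~\ref{prop:alg} gives $\delta_\PP(A)=0$. \qed

\subsection{Additive reduction}

If $p$ ramifies in $F$, the character $\lambda$ of Theorem~\ref{thm:A} can be ramified at $p$ even when $\psi_E$ is not. For this case we need a supplement, which recovers the formula of \cite{LLT}.

\begin{prop}\label{prop:additive}
If $\dim A=1$, Theorem~\ref{thm:B} holds with no condition on the conductor.
\end{prop}

\begin{proof}
Now $L=K$ and $\ord p=1$. Suppose that $\lambda$ ramifies at $v$, and hence at $\bar v$. The group $\lambda(\cO_{K,v}^\times)\subset\cO_K^\times$ has order prime to $p$, so both conductor exponents are $1$. Good reduction was used in four places, which change as follows.

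(1) \emph{Local points.} In \eqref{eq:formal} the identity component of the special fibre is $\mathbb G_a$. The component group has order prime to $p$: its order is at most $4$, and for $p=3$ the reduction type is ${\rm I}_0^*$. So $n=\ord u$ and $n'=\ord u'$. Proposition~\ref{prop:alg} holds as stated.

(2) \emph{Periods.} Up to a unit above $p$, the number $(\Omega/\Omega_A)^{12}$ is the minimal discriminant of $A$. The reduction is additive, potentially good and tame, so $\mathfrak s=\iota(\Omega/\bar\Omega_A)$ satisfies $0<\ord\mathfrak s<1$.

(3) \emph{CM points.} Take for $U_p$ the stabilizer of $(\Z+p\cO_K)\otimes\Z_p$. In the Kirillov model for the torus $K_p^\times$, the $U_p$-fixed vector is, up to translation, the spherical function multiplied by an additive character of conductor $p\Z_p$. Its zeta integral against a character of conductor $p$ is a Gauss sum. So $\beta_p(k)$ is non-zero and independent of $k$. Lemma~\ref{lem:ST} holds with the same proof.

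Let $x_t'$ be the point obtained from $x_t$ by enlarging its lattice at $p$ to $t_p(\cO_K\otimes\Z_p)$. Then $x_t$ occurs in $T_px'_t$. It is not $S_p(\Fr\,x_t')$, which has CM by $\cO_K$, so $\Fr\,x_t=x_t'$. This point depends only on $t$ modulo $(\cO_K\otimes\Z_p)^\times$, where $\chi$ is non-trivial. Hence the terms of $\Psi^\flat$ involving $\Fr$ average to zero, and \eqref{eq:limit} holds with $\mathcal E_0=1$.

(4) \emph{Interpolation.} The characters $\bar\lambda\xi^k$, $\mu\xi^k$ and $\mu$ agree on $\cO_{K,v}^\times$. So they have the same Gauss sum $\mathfrak g$, and $0<\ord\mathfrak g<1$. The right side of \eqref{eq:katz2} acquires the factor $p^{2k-1}\mathfrak g^2$, of which $p^{2k}$ is absorbed in $b^k$. Also $\Lp(\mu)\sim\mathfrak g\,\iota(L(\mu,1)/\Omega)$.

The argument of \S\ref{subsec:end} therefore gives
\[
\Lp(\bar\lambda)\sim\frac{\mathfrak g}p\,\iota\bigl(\Omega L'(\lambda,1)\bigr)\,\rho(e_AP,\omega_A)\sim\frac{\mathfrak{gs}}p\cdot uu'\cdot\iota\Bigl(\frac{L'(\lambda,1)}{\Omega_AR_A}\Bigr).
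\]
By (1) and Proposition~\ref{prop:alg}, $\delta_\PP(A)=1-\ord\mathfrak g-\ord\mathfrak s$. This is an integer lying strictly between $-1$ and $1$, so it is zero.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}

The Weil restriction $\Res_{F/K}E$ is $K$-isogenous to a product $\prod_iA_i$, indexed by the ${\rm Aut}(\C/K)$-orbits of the characters in \eqref{eq:factor}, where $\End_K(A_i)$ is the maximal order of a CM field of degree $2\dim A_i$ (see \cite[Th\'eor\`eme 4.1]{GS}). The isogeny is $\cO_K$-linear, since $\cO_K$ acts on all the Lie algebras by scalars.

Exactly one character $\lambda$ in \eqref{eq:factor} has $L(\lambda,1)=0$, and its zero is simple. Vanishing at $s=1$ is preserved by ${\rm Aut}(\C/K)$ \cite[Theorem 1]{Shi}, so $\lambda$ is an orbit by itself. The corresponding factor, say $A_1$, is thus an elliptic curve.

For $i\neq1$ we have $L(A_i/K,1)\ne0$. By \cite[Theorem 1.2]{BF}, the groups $A_i(K)$ and $\Sha(A_i)$ are then finite and $\delta_\PP(A_i)=0$ for every $\PP$. Taking norms to $K$ gives $\delta_\wp(A_i)=0$. By Theorem~\ref{thm:B} and Proposition~\ref{prop:additive}, the group $A_1(K)$ has rank two, $\Sha(A_1)$ is finite, and $\delta_\wp(A_1)=0$. Hence $E(F)$ has rank two and $\Sha(E/F)$ is finite, and $\delta_\wp(E)=0$ by Lemma~\ref{lem:isog}. \qed

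\begin{rem}
The proof shows that the hypothesis $\ord_{s=1}L(\psi_E,s)=1$ forces $K$ to have class number one. It also shows that $\delta_\ell(E/F)=2\delta_\ell(A^+/\Q)$ for every rational prime $\ell$, where $A^+$ is the elliptic curve over $\Q$ attached to $\lambda$. So the displayed formula in Theorem~\ref{thm:A} can also be obtained from this last subsection together with the results over $\Q$ of \cite{Rub91,LLT}. This reduction does not apply to Theorem~\ref{thm:B} when $\dim A>1$.
\end{rem}

\end{document}
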